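\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BM}{\mathcal{BM}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\yin}{y^{\rm in}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\title{On the motion of a rigid body in a two-dimensional ideal flow with arbitrary vortex sheet data}
\author{Claude}
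\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Sueur constructed weak solutions for a disk moving in a planar ideal fluid when the initial vorticity is a measure which is odd with respect to an axis and nonnegative on one side of it. We remove the sign and symmetry assumptions. For a smooth body of any shape, free to rotate, and for any initial velocity of finite energy, we construct a global weak solution with bounded body acceleration. It satisfies the energy inequality at all times, with equality at almost all times. If the initial vorticity is a bounded measure, its total variation never grows by more than an arbitrarily small prescribed amount. The proof combines compactness with convex integration.
\end{abstract}

\section{Introduction}

\subsection{A rigid body in a planar ideal fluid}

Let $\cS_0$ be the closure of a smooth, bounded, simply connected planar domain. It represents a solid of uniform density $\rho>0$, with mass $m$, moment of inertia $\mathcal J$ and center of mass at the origin. For $q=(h,\vartheta)\in\R^2\times\R$, let $\cS_q$ be obtained from $\cS_0$ by the rotation of angle $\vartheta$ followed by the translation by $h$, and let $\cF_q:=\R^2\setminus\cS_q$. The unknowns are the position $q(t)$, with $q(0)=0$ and $(\ell,r):=(h',\vartheta')$, the fluid velocity $u$ and the pressure $p$. They obey
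\begin{gather}
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \div u=0\qquad\text{in }\cF_{q(t)},\label{euler}\\
u\cdot\mathbf n=(\ell+r(x-h)^\perp)\cdot\mathbf n\qquad\text{on }\partial\cS_{q(t)},\\
m\ell'=\int_{\partial\cS_{q(t)}}p\,\mathbf n\,ds,\qquad
\mathcal Jr'=\int_{\partial\cS_{q(t)}}p\,(x-h)^\perp\cdot\mathbf n\,ds,\label{newton}
\end{gather}
where $\mathbf n$ is the unit normal pointing out of the fluid and $x^\perp=(-x_2,x_1)$.

\subsection{Vortex sheet data}

This system has global solutions for smooth data \cite{ORT}, for bounded vorticity \cite{GS1}, and for vorticity in $L^p$ with $p>2$ \cite{GLS}, $p>4/3$ \cite{WX} and $p>1$ \cite{GS2}.

For the fluid alone, Delort \cite{Delort} treated vorticities which are nonnegative measures in $H^{-1}$. With a body, the test functions do not vanish on the boundary, where the vorticity may concentrate. This is an obstacle even for a fixed body and a nonnegative vorticity, see \cite{ILNS}. Lopes Filho, Nussenzveig Lopes and Xin \cite{LNX} overcame it when the vorticity is odd with respect to an axis and nonnegative on one side. Sueur \cite{Sueur} extended their result to a moving disk, with the energy inequality and a bounded acceleration. To our knowledge, this is the only existence theorem for \eqref{euler}--\eqref{newton} with vortex sheet data.

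Convex integration \cite{DS} gives other results when there is no body. Wiedemann \cite{Wiedemann} obtained weak solutions on the torus for all $L^2$ data, without the energy inequality. The recent preprint \cite{Adm} obtains this inequality on the torus. In the plane, Li \cite{Li} adapted the moving dipoles of Bru\`e, Colombo and Kumar \cite{BCK} to initial measures of arbitrary sign. His solutions have bounded total vorticity, but his theorem contains no energy inequality. We know of no result giving both properties for measures of arbitrary sign, even for the fluid alone.

\subsection{Cauchy data}

Let $\cH_q$ be the space of divergence free fields $\Psi\in L^2(\R^2)$ which are of the form $\ell_\Psi+r_\Psi(x-h)^\perp$ on $\cS_q$. Its scalar product is
\[
(\overline u,\Psi)_\rho:=m\,\ell_u\cdot\ell_\Psi+\mathcal Jr_ur_\Psi+\int_{\cF_q}u\cdot\Psi,
\]
where $u$ is the restriction of $\overline u$ to $\cF_q$. We call $\|\overline u\|_\rho^2$ the energy. The vorticity is $\omega:=\curl u\in\mathcal D'(\cF_q)$, and $\|\omega\|_{\BM}\in[0,\infty]$ is its total variation.

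We allow any initial datum $\overline u_0\in\cH_0$. This includes the data of \cite{Sueur}. It includes more generally every signed measure in $H^{-1}$ with compact support in $\cF_0$, the circulation around the body being the one which makes the energy finite.

\subsection{Weak formulation}

\begin{Definition}\label{def}
A weak solution is a pair $(q,\overline u)$, with $q$ of class $C^1$, $q(0)=0$, and $\overline u$ weakly continuous in time with values in $L^2(\R^2)$, such that $\overline u(t)\in\cH_{q(t)}$, $(\ell_u,r_u)=q'$, and, for every $T$ in the time interval,
\begin{multline*}
(\overline u(T),\Psi(T))_\rho-(\overline u_0,\Psi(0))_\rho\\
=\int_0^T\Big(m\,\ell_u\cdot\ell_\Psi'+\mathcal Jr_ur_\Psi'+\int_{\cF_{q(t)}}u\cdot(\partial_t\Psi+u\cdot\nabla\Psi)\Big)dt .
\end{multline*}
Here $\Psi$ is any field with $\Psi(t)\in\cH_{q(t)}$ and $(\ell_\Psi,r_\Psi)\in C^1$, whose restriction to the space-time fluid domain is $C^1$ up to the boundary and has bounded support.
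\end{Definition}

For a disk which does not spin, the change of variables $x\mapsto x-h(t)$ turns this into the definition of \cite{Sueur}. In particular the test functions may slip along the body.

\subsection{Main result}

\begin{Theorem}\label{main}
Let $\overline u_0\in\cH_0$ and $\eps>0$. The system \eqref{euler}--\eqref{newton} has a weak solution on $[0,\infty)$ with the following properties.
\begin{enumerate}
\item $\|\overline u(t)\|_\rho\leq\|\overline u_0\|_\rho$ for every $t$, with equality for almost every $t$.
\item The accelerations $\ell'$ and $r'$ are bounded on $[0,\infty)$ by a constant which depends only on the body and on $\|\overline u_0\|_\rho$.
\item If the initial vorticity $\omega_0$ is a bounded measure, then so is $\omega(t)$, and
\[
\|\omega(t)\|_{\BM}\leq\|\omega_0\|_{\BM}+\eps\qquad\text{for every }t\geq0 .
\]
\end{enumerate}
\end{Theorem}

Unlike the solutions of \cite{Sueur}, ours are not claimed to be limits of classical solutions, nor to preserve the sign of the vorticity. We do not reach $\eps=0$, and we do not treat infinite energy.

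The proof starts from a weak limit of classical solutions. If this limit loses no energy, it is a solution. Otherwise we mix it with a small proportion of another solution, so that the energy defect becomes a reserve of energy. We then spend this reserve in a convex integration scheme. Its building blocks are thin jets, which turn almost all their energy into stress. Most of the work goes into making the reserve large enough to pay both for the vorticity of the jets and for the errors caused by the motion of the body.

Several tools come from earlier work. The change of variables is of the type of \cite{IW}. Inequality \eqref{relax} is a variant of the energy-variational formulation of \cite{EL}. Discarding a defect by restarting the evolution is used in \cite{BFH}. Travelling blocks with a temporal corrector come from \cite{CL,BCK}, and were carried along segments in \cite{Li}. The radial vortices of Section \ref{secfill} are of the kind studied in \cite{DM}.

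\section{Proof}

We shall deduce Theorem \ref{main} from a local statement in which the level of the energy is prescribed.

\begin{Proposition}\label{local}
Let $\overline u_0\in\cH_0$, $E_0:=\|\overline u_0\|_\rho^2$, $M_0:=\|\omega_0\|_{\BM}\in[0,\infty]$, $\overline E\geq E_0$ and $\eps>0$. There are $T\in(0,1]$ and a weak solution on $[0,T]$ whose energy is at most $\overline E$ at all times and equals $\overline E$ at almost all times. It satisfies $|q''|\leq C$ and
\[
\|\omega(t)\|_{\BM}\leq M_0+\eps\ \text{ on }[0,T],\qquad \|\omega(T)\|_{\BM}\leq M_0+\eps T .
\]
\end{Proposition}

Throughout, $C$ depends only on the body and on $\overline E$, and $B_R$ is the ball of radius $R$ centered at $0$. By scaling we assume $\cS_0\subset B_1$. If the body is a disk, its rotation is uniform and does not interact with the fluid. We then drop $\vartheta$ and $r$ from all the definitions.

\subsection{Equations in a fixed domain}

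Set $\cA:=\{4\leq|x|\leq5\}$, $\cA':=\{7/2<|x|<11/2\}$ and $\Omega:=\cF_0\cap B_8$. We write $\cH$ for $\cH_0$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$.

Let $q_0>0$ be small. Cutting off the stream functions of rigid motions gives, for $|q|\leq q_0$, area preserving diffeomorphisms $\Phi_q$, smooth in $(q,x)$, with $\Phi_0=\mathrm{Id}$. They equal the rigid motion $q$ on $B_4$ and the identity outside $B_5$. The push-forward
\[
\Psi\mapsto\Psi_q:=(\nabla\Phi_q\,\Psi)\circ\Phi_q^{-1}
\]
maps $\cH$ onto $\cH_q$ and sends $\nabla^\perp\psi$ to $\nabla^\perp(\psi\circ\Phi_q^{-1})$. The matrix $\sm_q:=\nabla\Phi_q^T\nabla\Phi_q$ is the identity outside $\cA$. The identity $(U_q,\Psi_q)_\rho=(M_qU,\Psi)$ defines self-adjoint operators $M_q$, smooth in $q$, with $1/2\leq M_q\leq2$.

A \emph{state} is a pair $y=(q,\mu)\in\R^3\times\cH$. Its velocity is $u=U_q$, where $U:=M_q^{-1}\mu$. We set
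\begin{gather*}
E(y):=(\mu,M_q^{-1}\mu),\qquad P(y):=(\ell_u,r_u),\\
|\mu|_{\BM}:=\sup\{(\mu,\nabla^\perp\psi):\ \psi\in C_c^\infty(\cF_0),\ |\psi|\leq1\}.
\end{gather*}
Thus $E(y)$ is the energy and $|\mu|_{\BM}=\|\curl u\|_{\BM}$. The latter is convex, weakly lower semicontinuous and independent of $q$. The initial state is $\yin:=(0,\overline u_0)$. All our states will lie in the convex set $|q|\leq q_0$, $\|\mu\|^2\leq4(\overline E+1)$.

We now introduce norms for the test fields. Let $D\Psi$ be the symmetric gradient. The pull-back of $D\Psi_q$ is
\[
\Sigma_q\Psi:=\operatorname{sym}(\sm_q\nabla\Psi)+\tfrac12\Psi\cdot\nabla\sm_q .
\]
Let $[\Psi]_q$ be the essential supremum over $\cF_q$ of the operator norm of $D\Psi_q$. It is the least $\gamma$ such that $\pm\Sigma_q\Psi\leq\gamma\,\sm_q$ in $\cF_0$.

Fix a smooth radial function $\zeta$ equal to $0$ on $B_6$ and to $1$ outside $B_7$. Put $Z_i:=\nabla^\perp(\zeta x_i/|x|^2)$ for $i=1,2$, and $Z_3:=\nabla^\perp\zeta$. For $\Psi=\nabla^\perp\psi$ let
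\[
\pi_i\Psi:=(Z_i,\Psi)=-\int\psi\,\curl Z_i .
\]
The last integral only involves $B_7\setminus B_6$. Taking $\psi=x_1,x_2,|x|^2$ shows that $\pi=(\pi_1,\pi_2,\pi_3)$ is injective on the rigid motions of the plane. We set
\begin{gather*}
\|\Psi\|_W:=\|\Psi\|_{W^{1,4}(\Omega)}+\|D\Psi\|_{L^\infty(\cF_0\setminus\cA)},\qquad
\|\Psi\|_V:=\|\Psi\|_W+\|\nabla\Psi\|_{L^\infty(\cA)},\\
\|\Psi\|_q:=[\Psi]_q+|\pi\Psi| .
\end{gather*}
Let $W$ and $V$ be the subspaces of $\cH$ where the first two norms are finite. They are dense in $\cH$. We have
\begin{equation}\label{korn}
\begin{gathered}
|\ell_\Psi|+|r_\Psi|\leq C\|\Psi\|_W,\qquad \|\Psi\|_W\leq C\|\Psi\|_q,\qquad \|\Psi\|_q\leq C\|\Psi\|_V,\\
\big|[\Psi]_q-[\Psi]_{\tilde q}\big|\leq C|q-\tilde q|\,\|\Psi\|_V .
\end{gathered}
\end{equation}
The first inequality holds because the normal trace on $\partial\cS_0$ determines the rigid part. The second is Korn's inequality in $\Phi_q(\Omega)$, whose constant is uniform for small $q$. The others follow from the formula for $\Sigma_q$.

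By Korn's inequality on dyadic annuli, the unit ball of $W$ is bounded in $W^{1,4}(\cF_0\cap B_R)$ for every $R$, hence locally in $C^{1/2}$. The rigid approximations on consecutive annuli have angular velocities differing by $O(1)$, so that
\begin{equation}\label{growth}
|\Psi(x)|\leq C|x|\log|x|\,\|\Psi\|_W\qquad\text{for }|x|\geq8 .
\end{equation}

Testing the equations with $\Psi_{q(t)}$ leads to the system
\begin{equation}\label{system}
\dot q=P(y),\qquad \frac d{dt}(\mu,\Psi)=\cB(y)\Psi\quad\text{for all }\Psi\in V,
\end{equation}
where
\begin{gather*}
\cB(y)\Psi:=\int_{\cF_0}U\cdot(\Sigma_q\Psi)U+\sum_iP_i(y)\,\mathcal L_i(y)\Psi,\\
\mathcal L_i(y)\Psi:=\int_{\cF_q}u\cdot\partial_{q_i}\Psi_q+m\,\ell_u\cdot\partial_{q_i}\ell_{\Psi_q}.
\end{gather*}
The integral in $\mathcal L_i$ is of the form $\int_\Omega U\cdot\mathcal D_{i,q}\Psi$, where $\mathcal D_{i,q}$ is a first order operator whose coefficients are smooth and vanish outside $B_5$. A weakly continuous solution of \eqref{system} starting from $\yin$ gives a weak solution. Indeed, the test fields of Definition \ref{def} are of the form $\Psi(t)_{q(t)}$ with $\Psi\in C^1([0,T];\cH)\cap C([0,T];V)$.

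We shall also use the weak norm
\[
|y|_*:=|q|+|\mu|_*,\qquad |\mu|_*:=\sup\{(\mu,\Psi):\ \|\Psi\|_V+\|\Psi\|\leq1\}.
\]
The forms $\Psi\mapsto(\ell_\Psi,r_\Psi)$ are represented in $\cH_q$ by combinations of the gradients of the Kirchhoff potentials. These are smooth up to the boundary, and their derivatives are $O(|x|^{-3})$. Hence $P_i(q,\mu)=(\mu,\Xi_i(q))$ with $\Xi_i(q)$ bounded in $V$ and in $\cH$, and
\begin{equation}\label{lip}
|P(y)-P(\tilde y)|\leq C|y-\tilde y|_*,\qquad|\cB(y)\Psi-\cB(\tilde y)\Psi|\leq C\|y-\tilde y\|\,\|\Psi\|_V .
\end{equation}

The next lemma replaces the convexity which is available when the boundary is fixed.

\begin{Lemma}\label{taylor}
Let $\bar y=(\bar q,\bar\mu)$ be a state, $\Psi\in V$, and $F(y):=\cB(y)\Psi-E(y)[\Psi]_{\bar q}$. Then
\begin{equation}\label{concave}
F(y)\leq F(\bar y)+F'(\bar y)(y-\bar y)+C\big(|q-\bar q|+|P(\bar q,\mu-\bar\mu)|\big)\|y-\bar y\|\,\|\Psi\|_V .
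\end{equation}
Moreover there is a constant $C_1$ such that, if $\bar y=(1-\nu)y_1+\nu y_2$ with $0\leq\nu\leq1$, then
\begin{equation}\label{convex}
E(\bar y)\leq(1-\nu)E(y_1)+\nu E(y_2)-\nu(1-\nu)\big(\tfrac14\|y_1-y_2\|^2-C_1|q_1-q_2|^2\big).
\end{equation}
\end{Lemma}

\begin{proof}
The function $F$ is a quadratic form in $\mu$. This form and its first two derivatives in $q$ are bounded by $C\|\Psi\|_V$. The remainder in Taylor's formula is therefore
\[
F(\bar q,\mu-\bar\mu)+O\big(|q-\bar q|\,\|y-\bar y\|\,\|\Psi\|_V\big).
\]
Since $\Sigma_{\bar q}\Psi\leq[\Psi]_{\bar q}\sm_{\bar q}$, only the terms $P_i\mathcal L_i$ can make $F(\bar q,\mu-\bar\mu)$ positive. This gives \eqref{concave}. The same expansion for $E$, with $M_{\bar q}^{-1}\geq1/2$ and Young's inequality, gives \eqref{convex}.
\end{proof}

\subsection{A regularized sequence}

Call a state \emph{smooth} if its vorticity belongs to $C_c^\infty(\cF_q)$. We use the following result, see \cite[Theorem 1]{GS1} and \cite[Sections 5 and 6]{GS2}. A smooth state launches a unique global classical solution. Its vorticity remains compactly supported, $u=O(|x|^{-2})$ and $\nabla u=O(|x|^{-3})$, and the energy and $\|\omega\|_{L^1}$ are conserved. An integration by parts shows that this solution satisfies \eqref{system} as long as $|q|\leq q_0$.

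\begin{Lemma}\label{approx}
Every state $(q,\mu)$ is a strong limit of smooth states $(q,\mu^n)$ with $|\mu^n|_{\BM}\leq|\mu|_{\BM}$.
\end{Lemma}

The proof is in the Appendix.

\begin{Definition}
Let $\cE$ and $e\geq0$ be bounded measurable functions of time. A weakly continuous path $y$ is \emph{relaxed with budget $\cE$ and error $e$} if $q$ and all the functions $(\mu,\Psi)$, $\Psi\in V$, are Lipschitz, and if almost everywhere $E(y)\leq\cE$, $|\dot q-P(y)|\leq e$ and
\begin{equation}\label{relax}
\frac d{dt}(\mu,\Psi)\leq\cB(y)\Psi+(\cE-E(y))[\Psi]_q+e\|\Psi\|_V .
\end{equation}
\end{Definition}

Changing $\Psi$ into $-\Psi$ gives a lower bound as well. All our budgets and errors will be bounded by $C$, so that
\begin{equation}\label{time}
|(\mu(t)-\mu(s),\Psi)|\leq C|t-s|\,\|\Psi\|_V,\qquad|y(t)-y(s)|_*\leq C|t-s| .
\end{equation}

Consider relaxed paths whose budgets and errors converge pointwise. By \eqref{time}, a subsequence converges weakly at every time. The limit is relaxed with the limiting budget and error. Indeed $P$ is weakly continuous, $\cB(y)\Psi-E(y)[\Psi]_q$ is weakly upper semicontinuous by \eqref{concave} and \eqref{korn}, and Fatou's lemma applies to the time integral of \eqref{relax}. The same is true if the paths have jumps whose total size tends to $0$.

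We apply this to the classical solutions issued from the approximations of $\yin$ given by Lemma \ref{approx}. On a short interval we obtain a path $y^*=(q^*,\mu^*)$ which is relaxed with budget $E_0$ and error $0$, and satisfies $y^*(0)=\yin$ and $|\mu^*|_{\BM}\leq M_0$. If $E(y^*)=E_0$ almost everywhere on some $[0,T]$, then $y^*$ solves \eqref{system} there.

\subsection{Smoothing of relaxed paths}

The norm $\|\Psi\|_V$ contains the full gradient on $\cA$, which $[\Psi]_q$ does not control. We get around this, with a logarithmic loss, by smoothing near $\cA$.

Fix two cut-off functions with values in $[0,1]$. The first, $\chi_1$, equals $1$ on $\{5/2\leq|x|\leq13/2\}$ and is supported in $\{2<|x|<7\}$. The second, $\chi_2$, equals $1$ on $\cA'$ and is supported in $\{3<|x|<6\}$. Let $\chi$ be one of them, and let $\varrho_\lambda\geq0$ be a mollifier supported in $B_\lambda$, with $0<\lambda\leq1/8$. Define
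\[
Kf:=(1-\chi)f+\chi\,\varrho_\lambda*f,\qquad J\nabla^\perp\psi:=\nabla^\perp K\psi .
\]
Then $J=J_\lambda$ is bounded on $\cH$. Since $K$ does not increase the supremum norm, $|J^*\mu|_{\BM}\leq|\mu|_{\BM}$. The usual estimates for mollifiers give
\begin{equation}\label{easy}
\|J\Psi-\Psi\|\leq C\lambda\|\Psi\|_W,\qquad\|\partial_\lambda J\Psi\|\leq C\min(\|\Psi\|_W,\lambda^{-1}\|\Psi\|).
\end{equation}
The following lemma is proved in the Appendix.

\begin{Lemma}\label{moll}
Let $y=(q,\mu)$, $y^J:=(q,J^*\mu)$ and $[\Psi]_q<\infty$. Then $E(y^J)\leq E(y)+C\lambda$ and
\begin{gather*}
[J\Psi]_q\leq[\Psi]_q+C\lambda^{1/2}\|\Psi\|_q,\qquad\|J\Psi\|_V\leq C|\log\lambda|\,\|\Psi\|_q,\\
\cB(y)J\Psi-E(y)[\Psi]_q\leq\cB(y^J)\Psi-E(y^J)[\Psi]_q+C\lambda^{1/2}\|\Psi\|_q .
\end{gather*}
\end{Lemma}

Now let $\lambda=\lambda(t)$ be Lipschitz, with $0\leq\dot\lambda\leq1$. Fix $\phi\geq0$ in $C_c^\infty(0,1)$ with integral $1$, and set
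\[
\langle f\rangle(t):=\int_0^1\phi(s)f(t+s\lambda(t))\,ds,\qquad\mu^\lambda(t):=J^*_{\lambda(t)}\langle\mu\rangle(t).
\]

\begin{Lemma}\label{smooth}
Let $y$ be relaxed with budget $\cE$ and error $e$. Then $|\mu^\lambda|_{\BM}\leq\sup|\mu|_{\BM}$, $|\mu^\lambda-\mu|_*\leq C\lambda$ and $\|\dot\mu^\lambda\|\leq C/\lambda$. Let $\tilde q$ be any position and $\tilde y:=(\tilde q,\mu^\lambda(t))$. Then
\[
E(\tilde y)\leq\langle E(y)\rangle+C(\lambda+|\tilde q-q|).
\]
If $\lambda$ is differentiable at $t$ and $[\Psi]_{\tilde q}<\infty$, then
\begin{multline*}
|(\dot\mu^\lambda,\Psi)-\cB(\tilde y)\Psi|\leq(\langle\cE\rangle-E(\tilde y))[\Psi]_{\tilde q}\\
+C\Big(\lambda^{1/2}+\big(\langle e\rangle+\dot\lambda+|\tilde q-q|\big)|\log\lambda|\Big)\|\Psi\|_{\tilde q}.
\end{multline*}
\end{Lemma}

\begin{proof}
The first assertions follow from \eqref{time} and \eqref{easy}. Let $\bar y:=(\tilde q,\langle\mu\rangle)$. Convexity in $\mu$ gives $E(\bar y)\leq\langle E(y)\rangle+C(\lambda+|\tilde q-q|)$, and Lemma \ref{moll} gives the bound for $E(\tilde y)$.

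With $J$ frozen at time $t$, we have
\[
(\dot\mu^\lambda,\Psi)=\int_0^1\phi(s)(1+s\dot\lambda)\frac{d(\mu,J\Psi)}{dt}(t+s\lambda)\,ds+\dot\lambda\,(\langle\mu\rangle,\partial_\lambda J\Psi).
\]
We insert \eqref{relax}, replace $q(t+s\lambda)$ by $\tilde q$, and apply \eqref{concave} at $\bar y$ with the test field $J\Psi$. The linear term has zero average, and $|P(\tilde q,\mu(t+s\lambda)-\langle\mu\rangle)|\leq C\lambda$. Hence
\begin{multline*}
(\dot\mu^\lambda,\Psi)\leq\cB(\bar y)J\Psi+(\langle\cE\rangle-E(\bar y))[J\Psi]_{\tilde q}\\
+C\big(\lambda+\dot\lambda+\langle e\rangle+|\tilde q-q|\big)\big(\|J\Psi\|_V+\|\Psi\|_W\big).
\end{multline*}
As $\langle\cE\rangle-E(\bar y)\geq-C(\lambda+|\tilde q-q|)$, Lemma \ref{moll} concludes the proof.
\end{proof}

\subsection{From an energy defect to an energy reserve}

We mix a smoothed version $a$ of $y^*$ with a proportion $\theta$ of a classical solution $b$. One can increase $\theta$ and move $b$ towards $a$ without changing the mixture. This operation lowers the budget.

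\begin{Lemma}\label{gap}
Assume that there is no $t_1>0$ such that $E(y^*)=E_0$ almost everywhere on $[0,t_1]$. Let $c>0$ be small. There are $T\leq c$, a nondecreasing function $G:(0,T]\to(0,1)$ with $G(0^+)=0$, and a path $\bar y$ with the following properties, where $\Gamma(t):=\int_0^tG$.
\begin{enumerate}
\item $\bar y(0)=\yin$, $|\bar\mu|_{\BM}\leq M_0$, and $\bar y$ is relaxed with budget $E_0-G/2$ and error $cG/|\log\Gamma|$.
\item Let $a:=(q^*,(\mu^*)^\lambda)$ be defined with $\chi_1$ and $\lambda=\Gamma^4$. Then
\begin{equation}\label{close}
E(a)\geq E_0-CG^{2/3},\qquad\|\bar y-a\|\leq CG^{5/8}.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
We choose successively $L$ large, $\beta$ large and $T\leq1/(12\beta)$ small. The constant $L$ depends only on the body and on $\overline E$. In this proof the constants $C$ do not depend on $L$, $\beta$, $T$, nor on the large integer $n$.

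\emph{Step 1: the scheme.} We define, forward in time, a nondecreasing step function $G$ starting from $1/n$, and
\[
\Gamma:=\frac1n+\int_0^tG,\qquad\alpha:=\frac13-\beta\frac{\lfloor nt\rfloor}n\in\Big[\frac14,\frac13\Big],\qquad\theta:=G^\alpha .
\]
Let $a$ be as in the statement, with this $\Gamma$. By Lemma \ref{smooth} and \eqref{lip}, $a$ is strongly continuous and is relaxed with a nondecreasing budget $\cE_a=E_0+C\Gamma^4$ and error $C\Gamma^2$. Note that $\Gamma\leq2G$.

The path $b$ starts at $a(0)$ and is a classical solution between the events described below. Put
\[
d:=\cE_a-E(a)\geq0,\qquad\sigma:=\|b-a\| .
\]
There are two kinds of events. At the times $k/n$, the exponent $\alpha$ decreases. Whenever $\theta(d+\sigma^2)\geq LG$, we double $G$. In both cases $\theta$ increases from $\theta^-$ to $\theta^+$, and we replace the current state $b^-$ by
\[
b^+:=(1-\nu)b^-+\nu a,\qquad\nu:=1-\theta^-/\theta^+ .
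\]
The doubling condition is then tested again at the same instant. The quantity $\theta(b-a)$ is unchanged by an event, and so is
\[
\bar y:=(1-\theta)a+\theta b .
\]
At $t=0$ and after each event we replace $b$ by a very close smooth state, using Lemma \ref{approx}. Thus $|\bar\mu|_{\BM}\leq M_0$.

The functions $|q|$ and $E+C_1|q|^2$ are convex, and along classical solutions they grow at a bounded rate. So $b$ stays in our set of states if $T$ is small, and $d+\sigma^2\leq C$. A doubling can therefore only occur when $G^{3/4}\leq C/L$. For $L$ large this gives $G\leq1/16$ and $\theta\leq1/2$. The number of events is bounded in terms of $n$, so we can make the total effect of the smooth replacements $O(1/n)$ in all the estimates below. By construction,
\begin{equation}\label{barrier}
\theta(d+\sigma^2)\leq LG\qquad\text{on }[0,T].
\end{equation}

\emph{Step 2: the budget.} Let
\[
\mathcal G:=\theta\big(\cE_a-E(b)-C_1|q_b-q_a|^2\big).
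\]
At an event, $\theta^+\nu(1-\nu)=\theta^-\nu$, and $\theta|q_b-q_a|^2$ is multiplied by $1-\nu$. Hence \eqref{convex} gives
\[
\mathcal G^+-\mathcal G^-\geq\nu\theta^+d+\tfrac14\nu\theta^-\sigma^2\geq0 .
\]
At a doubling we have $\nu\geq1-2^{-1/4}\geq1/8$. The gain is then at least $LG^-/32$, which exceeds $2(G^+-G^-)$ if $L\geq64$. Between events $E(b)$ is constant, so that
\[
\dot{\mathcal G}\geq-C\theta\sigma(\sigma+\Gamma^2)\geq-CLG .
\]
If $CLT\leq1$, we conclude that $\mathcal G\geq G-C/n$.

\emph{Step 3: the error.} Let $w:=|b-a|_*$. Between events, we add the inequality \eqref{relax} for $a$ and the equation \eqref{system} for $b$, with weights $1-\theta$ and $\theta$. We apply \eqref{concave} at $\bar y$, where the linear terms cancel. We also use
\[
d\,[\Psi]_{q_a}\leq d\,[\Psi]_{\bar q}+Cd\,\theta w\|\Psi\|_V .
\]
This gives \eqref{relax} for $\bar y$, with budget $(1-\theta)\cE_a+\theta E(b)\leq\cE_a-\mathcal G$ and error
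\[
e=C\Gamma^2+C\theta w(\sigma+d).
\]
By \eqref{convex}, $E(\bar y)\leq\cE_a-\mathcal G$. Since $P$ is linear in $\mu$ and smooth in $q$, we also have $|\dot{\bar q}-P(\bar y)|\leq e$. So, up to jumps of total size $O(1/n)$, the path $\bar y$ is relaxed with budget $\cE_a-G+C/n$ and error $e$.

By \eqref{barrier}, $\sigma+d\leq C\sqrt{LG/\theta}$. Subtracting the relations satisfied by $a$ and $b$, and using \eqref{lip} and the invariance of $\theta(b-a)$ at events, we get
\[
\theta w(t)\leq\frac Cn+C\int_0^t\theta(\sigma+d+\Gamma^2)\leq\frac Cn+C\sqrt L\int_0^t\sqrt{\theta G}.
\]
We may therefore take
\[
e=C\Gamma^2+C\sqrt L/n+CL\,I,\qquad I(t):=\sqrt{G(t)/\theta(t)}\int_0^t\sqrt{\theta G}.
\]

\emph{Step 4: the limit $n\to\infty$.} By Helly's theorem we may assume that the functions $G$ converge everywhere, and that the paths $\bar y$ converge weakly at every time. We keep the same letters for the limits. Now $\Gamma=\int_0^tG\leq tG$ and $\alpha=1/3-\beta t$.

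Suppose that $G(t_1)=0$ for some $t_1>0$. For $t\leq t_1$, \eqref{barrier} shows that $d\to0$, and $\lambda\to0$ as well. By Lemma \ref{smooth}, the averages $\langle E(y^*)\rangle(t)$ tend to $E_0$. Lebesgue's differentiation theorem then contradicts our assumption. Hence $G>0$ on $(0,T]$. The states $a(t)$ converge strongly for $t>0$, and \eqref{barrier} gives \eqref{close}, because $G/\theta\leq G^{2/3}$ and $\theta G\leq G^{5/4}$.

The limiting budget is $E_0+C\Gamma^4-G\leq E_0-G/2$. Since $\bar y(t)\rightharpoonup\yin$ as $t\to0$, lower semicontinuity of the energy forces $G(0^+)=0$.

It remains to bound $I$. For $s\leq t$ we have
\[
\sqrt{\theta G}(s)\leq\sqrt{\theta G}(t)\;G(t)^{\beta(t-s)/2}.
\]
Also $\theta$ is nondecreasing and $\int_0^t\sqrt G\leq\sqrt{t\Gamma}$. Therefore
\[
I\leq\min\Big(\frac{2G}{\beta|\log G|},\ \sqrt{t\,\Gamma G}\Big).
\]
Write $|\log\Gamma|=|\log G|+\log(G/\Gamma)$ and use $\sqrt x\log(1/x)\leq1$ on $(0,1]$. We obtain $I|\log\Gamma|\leq(2/\beta+\sqrt T)G$. Thus
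\[
e|\log\Gamma|\leq C(T+L/\beta+L\sqrt T)\,G\leq cG
\]
for $\beta$ large and $T$ small.
\end{proof}

\subsection{A strict subsolution}

Let $W'$ be the dual of $W$. We call a path $y$ on $(0,T]$ \emph{regular} if the following conditions hold.
\begin{itemize}
\item $y$ is strongly continuous and $q(t)=\int_0^tP(y)$.
\item $\curl\mu$ is continuous with values in $L^2(\cA')$.
\item $\mu$ is piecewise $C^1$, and $\dot\mu$ is piecewise continuous with values in $\cH\cap W'$.
\end{itemize}
The break points may accumulate only at $0$. At such points our statements refer to both one-sided values.

If $\curl\mu\in L^2(\cA')$, interior elliptic regularity bounds $U$ in $H^1(\cA)$. So $U\in L^4(\cA)$ and $\cB(y)\in W'$. Moreover $\cB(y)$ depends continuously on $(q,\mu,\curl\mu)\in\R^3\times\cH\times L^2(\cA')$. The \emph{residual}
\[
\cR:=\dot\mu-\cB(y)
\]
of a regular path is thus piecewise continuous with values in $W'$.

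\begin{Proposition}\label{sub}
Assume that $\overline E>E_0$, or that the assumption of Lemma \ref{gap} holds. There is a regular path $y$ on some $(0,T]$, with $|\mu|_{\BM}\leq M_0$ and $y(t)\rightharpoonup\yin$ as $t\to0$, such that
\[
|\cR\Psi|\leq X[\Psi]_q+g|\pi\Psi|,\qquad E(y)+X\leq\overline E-g,\qquad g\leq X\leq Cg^{5/8}.
\]
Here $X$ and $g$ are continuous and positive, $g$ is nondecreasing, and $g(0^+)=0$.
\end{Proposition}

\begin{proof}
Suppose first that Lemma \ref{gap} applies, and halve $T$. We smooth $\bar y$ with $\chi_2$ and
\[
\lambda:=\Big(\int_0^t\Gamma\Big)^8 .
\]
This function is $C^1$. Since $\Gamma^2/2\leq\int_0^t\Gamma\leq\Gamma$, we have $\lambda+\dot\lambda\leq C\Gamma^8$ and $|\log\lambda|\leq C|\log\Gamma|$. Let $\mu:=\bar\mu^\lambda$, and let $q$ solve $\dot q=P(q,\mu)$ with $q(0)=0$.

The path $y=(q,\mu)$ is regular. Indeed $\curl\mu$ is a mollification on $\cA'$. By \eqref{time}, the derivative of $\langle\bar\mu\rangle$ is continuous with values in the dual of $V$. Finally $J_\lambda:W\to V$ and $\partial_\lambda J_\lambda:W\to\cH$ are norm continuous in $\lambda>0$.

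Let $\tilde g:=\langle G\rangle\geq G$. It is continuous and nondecreasing. Using $\Gamma(t+\lambda)\leq2\Gamma(t)$, \eqref{lip} and Gronwall's lemma, we find
\[
\langle e\rangle+|q-\bar q|\leq Cc\,\tilde g/|\log\Gamma| ,
\]
where $e$ is the error of $\bar y$. Lemma \ref{smooth} then gives $E(y)\leq E_0-\tilde g/2+Cc\tilde g$ and
\[
|\cR\Psi|\leq(E_0-\tilde g/2-E(y))[\Psi]_q+Cc\,\tilde g\,\|\Psi\|_q .
\]
We fix $c$ such that $Cc\leq1/8$, and set $g:=\tilde g/8$ and $X:=E_0-\tilde g/4-E(y)$.

Only the upper bound for $X$ remains to be proved. Write $J_1$, $J_2$ for the two smoothing operators, whose scales are $\Gamma^4$ and $\lambda$. The field $(J_2-\mathrm{Id})\Psi$ has a stream function supported in $\{3<|x|<6\}$, with $L^2$ norm at most $C\lambda\|\Psi\|$. On this field $J_1$ acts as a convolution. Hence $\|J_1(J_2-\mathrm{Id})\|\leq C\lambda/\Gamma^4$, and
\[
\|J_2^*\mu_a-\mu_a\|\leq C\lambda/\Gamma^4\leq C\Gamma^4 .
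\]
Likewise $\|\langle\mu_a\rangle-\mu_a\|\leq C\Gamma^4$, because $\|\dot\mu_a\|\leq C/\Gamma^4$. With \eqref{close} and Jensen's inequality, we deduce $\|y-a\|\leq C\tilde g^{5/8}$. Using \eqref{close} again, $X\leq E_0-E(y)\leq Cg^{5/8}$.

Suppose now that $\overline E>E_0$. We smooth $y^*$ with $\lambda=t^4$ and define $q$ in the same way. Then $|q-q^*|\leq Ct^4$, and Lemma \ref{smooth} gives
\[
|\cR\Psi|\leq(E_0-E(y))[\Psi]_q+Ct\|\Psi\|_q .
\]
The upper bound in that lemma and weak lower semicontinuity show that $E(y(t))\to E_0$ as $t\to0$. We take
\[
X=g:=Ct+\sup_{s\leq t}|E_0-E(y(s))|
\]
and shorten the interval.
\end{proof}

\subsection{Cancellation of the residual by thin jets}

Given a segment $[x,x+l\xi]\subset\cF_q$, with $|\xi|=1$, we call \emph{bar} the linear form
\[
\mathsf b^q\Psi:=l^{-1}\,\xi\cdot\big(\Psi_q(x+l\xi)-\Psi_q(x)\big).
\]
It belongs to $W'$ and depends continuously on $q$ and on the segment. Since $D\Psi_q$ is a traceless $2\times2$ matrix, the supremum of $\mathsf b^q\Psi$ over all bars is $[\Psi]_q$. This leads to the following lemma, proved in the Appendix.

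\begin{Lemma}\label{bars}
Let $\cR$ be the residual of a regular path at some time. Assume that $|\cR\Psi|\leq X[\Psi]_q+e|\pi\Psi|$ on $W$, with $X>0$. Then $\cR$ is a limit in $W'$ of forms $X\sum_i\nu_i\mathsf b_i^q+f\cdot\pi$, where the sum is a finite convex combination of bars and $|f|\leq e$.
\end{Lemma}

Our building block is the following. For $0<\eta\leq1$ there is $\varphi\in C_c^\infty(\R^2;[0,1])$ with integral $1$ such that the Leray projection $v$ of $\varphi e_1$ in the plane satisfies
\begin{equation}\label{block}
\|v\|_{L^2}\leq1,\qquad\|\curl v\|_{L^1}\leq C\eta^{-1/2},\qquad\|v\otimes v-\varphi\,e_1\otimes e_1\|_{L^1}\leq C\eta .
\end{equation}
To see this, let $\varphi_0$ be the indicator function of the ellipse of area $1$ with semi-axes $a_1$ and $a_2=\eta a_1$. Its logarithmic potential $\Theta$ is equal inside the ellipse, up to a constant, to $(a_2x_1^2+a_1x_2^2)/(2(a_1+a_2))$. The projection of $\varphi_0e_1$ is $\varphi_0e_1-\nabla\partial_1\Theta$. We have $|\nabla\partial_1\Theta|\leq\eta$ on the ellipse, and $\|\nabla\partial_1\Theta\|_{L^2}^2=\int\varphi_0\,\partial_1^2\Theta\leq\eta$. The total variation of $\partial_2\varphi_0$ is $4a_1=4(\pi\eta)^{-1/2}$. A slight mollification of $\varphi_0$ gives \eqref{block}. We denote by $\varphi_\xi$ and $v_\xi$ the rotated profiles, with axis $\xi$.

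\begin{Lemma}\label{jets}
Let $X$, $e$, $\eta\leq1$ and $\delta$ be positive, bounded, continuous functions on $(0,T]$, and $e_1(t):=\delta(t)+\int_0^te$. Let $y$ be regular with $|\cR\Psi|\leq X[\Psi]_q+e|\pi\Psi|$. Assume that $E(y)+X\leq\overline E$, and that $T$ and $e_1$ are small. There is a regular path $\tilde y$ such that
\begin{gather*}
|\tilde\cR\Psi|\leq C(\eta X+e_1)\|\Psi\|_{\tilde q},\qquad-Ce_1\leq E(\tilde y)-E(y)\leq X+Ce_1,\\
\|\tilde y-y\|\leq C(\sqrt X+e_1),\qquad|\tilde\mu-\mu|_{\BM}\leq C(\sqrt{X/\eta}+e_1).
\end{gather*}
At $t=T$ the last bound holds without the term $\sqrt{X/\eta}$.
\end{Lemma}

\begin{proof}
\emph{Step 1: freezing the residual.} By Lemma \ref{bars} and continuity, we can divide $(0,T]$ into intervals $I_n=[t_{n+1},t_n]$, with $t_n\downarrow0$, on each of which
\begin{equation}\label{frozen}
\Big\|\cR(t)-X_n\sum_i\nu_i\mathsf b_i^{q(t)}-f_n\cdot\pi\Big\|_{W'}\leq\delta(t).
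\end{equation}
The segments $[x_i,x_i+l_i\xi_i]$ and the weights depend only on $n$, and the segments stay in $\cF_{q(t)}$ for $t\in I_n$. We may require $X_n\leq\min(2X,X+\delta)$ and $|f_n|\leq2e$ on $I_n$, and that $\eta$ varies there by a factor at most $2$. We use \eqref{block} with a value of $\eta$ on $I_n$. By perturbing the weights and repeating segments, we may assume $\nu_i=l_i/\sum_kl_k$.

Let $f:=f_n$ on $I_n$, and
\[
Z(t):=-\sum_iZ_i\int_0^tf_i .
\]
Then $(\dot Z,\Psi)=-f\cdot\pi\Psi$ and $\|Z\|+|Z|_{\BM}\leq Ce_1$. As $Z$ vanishes in $B_6$, adding it to $\mu$ adds it to the velocity, and changes neither $P$ nor the $\mathcal L_i$.

\emph{Step 2: the trajectory of the jet.} Fix $n$. We divide a period of a fast time $s$ into successive intervals of lengths $l_i/\sqrt{X_n}$. On the $i$-th one, let $\xi(s):=\xi_i$. Let $A(s)$ be a smooth function, compactly supported in this interval, which increases quickly from $0$ to $\sqrt{X_n}$, stays there, and decreases quickly to $0$. Let $p(s)$ start from $x_i$ with $p'=A\xi$. It runs along almost all of the $i$-th segment. As the ramps get shorter, the mean over one period of the form
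\[
\Psi\mapsto A'(s)\,\xi(s)\cdot\Psi_q(p(s))
\]
tends to $-X_n\sum_i\nu_i\mathsf b_i^q$ in $W'$. We fix the ramps so that the difference is at most $\delta$ on $I_n$.

Next we fix $\tau$ so small that the force
\[
F(s,x):=A'(s)\,\xi(s)\,\varrho_\tau(x-p(s))
\]
is supported in the fluid and represents this form up to $\delta$ in $W'$, for every $s$. Let $\overline F$ be its mean in $s$, and let $Q(s,x):=-\int_0^s(F-\overline F)$. This field is smooth, periodic in $s$ and compactly supported in $x$.

Let $\kappa=\kappa_n$ be small and such that $|I_n|/\kappa$ is a multiple of the period. With $s=(t-t_{n+1})/\kappa$, set
\[
j(t,x):=\frac A\kappa\,\varphi_\xi\Big(\frac{x-p}\kappa\Big)\xi+\kappa\,Q(s,x),\qquad
\Pi:=\frac{A^2}{\kappa^2}\,\varphi_\xi\Big(\frac{x-p}\kappa\Big)\xi\otimes\xi .
\]
The field $j$ vanishes at both ends of $I_n$, and $\|j\|_{L^1}=O(\kappa)$.

\emph{Step 3: the new path.} Define $\tilde y$ by
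\[
(\tilde\mu,\Psi):=(\mu+Z,\Psi)+\int j\cdot\Psi_{\tilde q},\qquad\tilde q(t)=\int_0^tP(\tilde y).
\]
The second relation is an ordinary differential equation for $\tilde q$, whose right-hand side is $P(\tilde q,\mu)+O(\|j\|_{L^1})$ and is continuous in $\tilde q$. It has a solution by Carath\'eodory's theorem, and
\[
|\tilde q-q|(t)\leq C\int_0^t\|j\|_{L^1}.
\]
Below, $o(1)$ denotes a quantity which tends to $0$, uniformly on $I_n$, when $\kappa_n$ and $\sup_{I_n}|\tilde q-q|$ do. All these quantities can be made smaller than $\delta$, by choosing each $\kappa_n$ small in terms of the data on the finitely many intervals $I_k$ with $k\leq n$. In particular $j$ is supported in $\cF_{\tilde q}$, and $\tilde y$ is regular.

Let $w\in\cH_{\tilde q}$ be the velocity associated with $j$, and let $w_0:=A\kappa^{-1}v_\xi((x-p)/\kappa)$. Then
\[
\|w-w_0\|_{L^2}=O(\kappa).
\]
Indeed $\int w_0\cdot\Psi=\int(j-\kappa Q)\cdot\Psi$ for every divergence free $\Psi\in L^2$. Near the body $w_0=O(\kappa)$, because $v=O(|x|^{-2})$. Cutting off its stream function there gives an element of $\cH_{\tilde q}$ which represents $j$ up to $O(\kappa)$.

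Consequently $w\to0$ in $L^{4/3}(B_8)$, and $\int|u||w|\to0$ uniformly for $u$ in a compact subset of $L^2$. Together with \eqref{block}, this gives the bounds on $E(\tilde y)$, $\|\tilde y-y\|$ and $|\tilde\mu-\mu|_{\BM}$. Using also $\cB(\tilde q,\mu)-\cB(q,\mu)=o(1)$ in $W'$, we get
\begin{equation}\label{newB}
\Big|\cB(\tilde y)\Psi-\cB(y)\Psi-\int\Pi:D\Psi_{\tilde q}\Big|\leq C(\eta X+e_1)[\Psi]_{\tilde q}+o(1)\|\Psi\|_{\tilde q}.
\end{equation}

On the other hand $\int j\cdot\partial_t\Psi_{\tilde q}=o(1)\|\Psi\|_W$. Since the center moves with velocity $A\xi/\kappa$, an integration by parts gives
\[
\int\partial_tj\cdot\Psi_{\tilde q}=\int\Pi:D\Psi_{\tilde q}+\int\Big(\frac{A'}{\kappa^2}\varphi_\xi\Big(\frac{x-p}\kappa\Big)\xi-F\Big)\cdot\Psi_{\tilde q}+\int\overline F\cdot\Psi_{\tilde q}.
\]
By Step 2, the last two terms add up to $-X_n\sum_i\nu_i\mathsf b_i^q\Psi+(O(\delta)+o(1))\|\Psi\|_W$. When we form $\tilde\cR$, the terms containing $\Pi$ cancel by \eqref{newB}. The bars and $f\cdot\pi$ cancel by \eqref{frozen}. With \eqref{korn}, this proves the bound on $\tilde\cR$.
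\end{proof}

\subsection{Adjustment of the energy}\label{secfill}

Concentrated radial vortices add energy at almost no other cost.

\begin{Lemma}\label{fill}
Let $y$ be regular, and let $\Delta$ and $\delta\leq1$ be positive continuous functions with $E(y)+\Delta\leq\overline E$. There is a regular path $\tilde y=(q,\tilde\mu)$ such that $\tilde\mu-\mu\rightharpoonup0$ as $t\to0$, and
\begin{gather*}
|E(\tilde y)-E(y)-\Delta|\leq\delta,\qquad\|\tilde\mu-\mu\|\leq\sqrt\Delta+\delta,\\
|\tilde\mu-\mu|_{\BM}\leq\delta,\qquad|(\tilde\cR-\cR)\Psi|\leq\delta\|\Psi\|_q .
\end{gather*}
\end{Lemma}

\begin{proof}
Choose smooth functions $A_n$ with compact supports in $(0,T]$, forming a locally finite family in which only consecutive supports meet, and such that $|\sum A_n^2-\Delta|\leq\delta^2/2$. For $\kappa_n>0$, there is a radial function $\psi_n\in C_c^\infty(B_{\kappa_n})$ with
\[
\|\nabla\psi_n\|_{L^2}=1,\qquad\|\curl\nabla^\perp\psi_n\|_{L^1}\leq\kappa_n .
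\]
One obtains it by smoothing and normalizing $\log^+(\kappa_n/(2\max(|x|,\kappa')))$, with $\kappa'$ very small.

Let $w_n:=\nabla^\perp\psi_n(\cdot-x_n)$, where $x_n:=((-1)^n10,10)$, and set $\tilde\mu:=\mu+\sum A_nw_n$. This adds $\sum A_nw_n$ to the velocity, and changes neither $P$ nor the $\mathcal L_i$. Since $w_n\cdot\nabla w_n$ is the gradient of a compactly supported function, $\int w_n\otimes w_n:D\Psi=0$. Moreover $|(w_n,\Psi)|\leq C\kappa_n\|\Psi\|_W$. Finally $\int|u||w_n|\leq\|u\|_{L^2(B(x_n,\kappa_n))}$, which tends to $0$ with $\kappa_n$, uniformly on the support of $A_n$. It suffices to take each $\kappa_n$ small enough.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{local}]
For any solution of \eqref{system} with energy at most $\overline E$, the bound $|q''|\leq C$ follows from \eqref{lip} and \eqref{time}. If $\overline E=E_0$ and $E(y^*)=E_0$ almost everywhere on some $[0,T]$, we take $y^*$.

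Otherwise, let $y_0$, $X$ and $g$ be given by Proposition \ref{sub}. Let $\eta_0$ and $T$ be small, and $g_k:=4^{-k}g$. We construct regular paths $y_k$, $k\geq1$, with
\begin{equation}\label{induction}
|\cR_k\Psi|\leq\tfrac14g_k\|\Psi\|_{q_k},\qquad g_k\leq\overline E-E(y_k)\leq2g_k .
\end{equation}
Given $y_k$, we apply Lemma \ref{jets} with $\delta=Tg_k$ and
\[
(X,e,\eta)=
\begin{cases}
(X,\ g,\ \eta_0g/X)&\text{if }k=0,\\
(g_k/4,\ g_k/4,\ \eta_0)&\text{if }k\geq1 .
\end{cases}
\]
In both cases $\eta X\leq\eta_0g_k$, $e_1\leq2Tg_k$ and $E(y_k)+X\leq\overline E-\frac34g_k$. If $\eta_0$ and $T$ are small enough, independently of $k$, the resulting path satisfies
\[
|\tilde\cR\Psi|\leq\tfrac18g_{k+1}\|\Psi\|_{\tilde q},\qquad E(\tilde y)\leq\overline E-2g_{k+1}.
\]
We then apply Lemma \ref{fill} with the same $\delta$ and with $\Delta=\overline E-\frac32g_{k+1}-E(\tilde y)$. This gives $y_{k+1}$ satisfying \eqref{induction}.

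For $k\geq1$ we have $\Delta\leq Cg_k$, hence $\|y_{k+1}-y_k\|\leq C\sqrt{g_k}$. The paths $y_k$ therefore converge uniformly to a path $y$, with $E(y)=\overline E$ on $(0,T]$. As $t\to0$, we have $\|y-y_1\|\leq C\sqrt g\to0$ and $y_1\rightharpoonup\yin$. By \eqref{induction} and \eqref{lip}, $y$ solves \eqref{system}.

The first step increases the total vorticity by at most
\[
CX/\sqrt{\eta_0g}+CTg\leq Cg^{1/8}.
\]
This is where the bound $X\leq Cg^{5/8}$ is used. The step $k\geq1$ increases it by at most $C\sqrt{g_k}$. At the final time, each step contributes only $CTg_k$. Hence
\[
|\mu(t)|_{\BM}\leq M_0+Cg(T)^{1/8},\qquad|\mu(T)|_{\BM}\leq M_0+CTg(T).
\]
Since $g(0^+)=0$, it suffices to have chosen $T$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\overline E:=E_0$, and let $C$ be the constant of Proposition \ref{local}. Consider the weak solutions, defined on some $[0,T]$ with $T\geq0$ or on $[0,\infty)$, which satisfy assertion 1 of the theorem, $|q''|\leq C$ and $\|\omega(t)\|_{\BM}\leq M_0+2\eps$. When $T$ is finite, we also require
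\[
\|\omega(T)\|_{\BM}\leq M_0+\eps(1-e^{-T}).
\]
We order them by extension.

Every chain has an upper bound. Indeed, suppose that its times increase to a finite $T$. Then $q$ and $q'$ have limits at $T$, and the weak formulation shows that $\overline u$ has a weak limit. The bounds pass to the limit by lower semicontinuity.

By Zorn's lemma there is a maximal element. If its time $T$ were finite, we would apply Proposition \ref{local} to the state at time $T$, after a rigid change of coordinates, with the same $\overline E$ and with $\eps e^{-T-1}$ in place of $\eps$. Since $T'e^{-T-1}\leq e^{-T}-e^{-T-T'}$ for $T'\leq1$, this would give a strict extension in the same class. The maximal element is therefore global. It remains to replace $\eps$ by $\eps/2$.
\end{proof}

\begin{Remark}
If the body and the data are mirror symmetric, as in \cite{Sueur}, the solution can be chosen symmetric. With symmetric cut-offs, mollifiers and smooth approximations, all the paths up to Proposition \ref{sub} are symmetric. In Lemma \ref{bars} one may use only segments which avoid the axis, and then symmetrize the approximation. Each jet and each radial vortex is then launched together with its mirror image, each carrying half of the energy. The two copies stay at a positive distance, so their interaction is $o(1)$.
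\end{Remark}

\section*{Appendix}

\subsection*{Proof of Lemma \ref{approx}}

We may assume $q=0$. Let $Y$ be the completion of $C_c^\infty(\cF_0)$ for the Dirichlet norm. In two dimensions it consists of all the functions with gradient in $L^2$ and zero trace. The velocity is the sum of an irrotational Kirchhoff field and of $\nabla^\perp\psi_0$, with $\psi_0\in Y$.

Let $M:=|\mu|_{\BM}$. We may assume $M>0$. The functions of $Y$ whose Laplacian belongs to $C_c^\infty(\cF_0)$ and has $L^1$ norm at most $M$ form a convex set. If $\psi_0$ were not in its closure, separation would give a nonzero $\psi\in Y$ with
\[
M\|\psi\|_{L^\infty}<\int\nabla\psi_0\cdot\nabla\psi .
\]
By truncation and mollification, $\psi$ is a limit in $Y$ of functions of $C_c^\infty(\cF_0)$ bounded by $\|\psi\|_{L^\infty}$. This contradicts the definition of $M$.

\subsection*{Proof of Lemma \ref{moll}}

We have
\[
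J\Psi=K\Psi+(\varrho_\lambda*\psi-\psi)\nabla^\perp\chi .
\]
We take $\varrho_\lambda$ even. Then the operators $J-K$ (on $\cH$), $K-K^*$ and $[\sm_q,K]$ are $O(\lambda)$ on $L^2$, and $K-K^*$ is also $O(\lambda)$ on $L^\infty$. All of them vanish near the body. It follows that $\|J^*M_q-M_qJ\|\leq C\lambda$. The pulled-back velocity $U^J$ of $y^J$ thus satisfies
\begin{equation}\label{UJ}
\|U^J-KU\|_{L^2(\R^2)}\leq C\lambda .\tag{A.1}
\end{equation}
In particular the rigid parts of $U^J$ and $U$ differ by $O(\lambda)$.

Let $\mathcal D$ be $\Sigma_q$ or one of the $\mathcal D_{i,q}$. Then
\begin{equation}\label{comm}
\|\mathcal DJ\Psi-K\mathcal D\Psi\|_{L^\infty(\cF_0)}\leq C\lambda^{1/2}\|\Psi\|_{W^{1,4}(\Omega)} .\tag{A.2}
\end{equation}
Indeed the terms with derivatives of $\chi$ are controlled by the $C^{1/2}$ norm of $\Psi$. The commutator of $\varrho_\lambda*$ with a smooth coefficient maps $L^4$ to $L^\infty$ with norm $O(\lambda^{1/2})$. Since $K$ preserves positivity and $K\sm_q=\sm_q+O(\lambda)$, the bound on $[J\Psi]_q$ follows.

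The entries of $\nabla\Psi_q$ are obtained from those of $D\Psi_q$ by second order Riesz transforms. After localization, the Calder\'on--Zygmund inequality gives
\[
\|\nabla\Psi\|_{L^p(\cA')}\leq Cp\,\|\Psi\|_q\qquad\text{for }p\geq4 .
\]
On $\cA$ we have $J\Psi=\varrho_\lambda*\Psi$, so that $|\nabla J\Psi|\leq Cp\lambda^{-2/p}\|\Psi\|_q$ there. The choice $p=4|\log\lambda|$ gives the bound on $\|J\Psi\|_V$.

Let $N$ be a bounded field of nonnegative symmetric matrices on $\cF_0$. At each point $K$ is an average, so Jensen's inequality and \eqref{UJ} give
\begin{align*}
\int_{\cF_0}U\cdot(KN)U&\geq\int_{\cF_0}N:K(U\otimes U)-C\lambda\|N\|_{L^\infty}\\
&\geq\int_{\cF_0}U^J\cdot NU^J-C\lambda\|N\|_{L^\infty}.
\end{align*}
With $N=\sm_q$, this is the bound on $E(y^J)$. With $N=[\Psi]_q\sm_q-\Sigma_q\Psi$ and \eqref{comm}, it is the last inequality of the lemma, except for the terms $P_i\mathcal L_i$. For these, \eqref{UJ} and \eqref{comm} give $P(y^J)=P(y)+O(\lambda)$ and
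\[
\mathcal L_i(y)J\Psi=\mathcal L_i(y^J)\Psi+O(\lambda^{1/2})\|\Psi\|_W .
\]

\subsection*{Proof of Lemma \ref{bars}}

Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<\epsilon\leq1$, let $\chi_\epsilon(x):=\chi_0(\epsilon\log\log|x|)$, extended by $1$ on $B_8$. For $\Psi=\nabla^\perp\psi$ with $\psi(0)=0$, set $T_\epsilon\Psi:=\nabla^\perp(\chi_\epsilon\psi)$. By \eqref{growth},
\begin{equation}\label{cut}
\|DT_\epsilon\Psi-\chi_\epsilon D\Psi\|_{L^\infty(\cF_0)}\leq C\epsilon\|\Psi\|_W .\tag{A.3}
\end{equation}
If $\Psi\in W$, then $T_\epsilon\Psi\to\Psi$ in $\cH$, by Hardy's inequality with the weight $(|x|\log|x|)^{-2}$. Since $\dot\mu\in\cH$ and $U\otimes U\in L^1$, we deduce $\cR T_\epsilon\Psi\to\cR\Psi$.

We claim that
\begin{equation}\label{tight}
\sup\{|\cR\Psi|:\ \|\Psi\|_W\leq1,\ \Psi=0\text{ on }B_R\}\to0\qquad\text{as }R\to\infty .\tag{A.4}
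\end{equation}
Otherwise, using $T_\epsilon$, we could find infinitely many fields with disjoint compact supports outside $B_8$, bounded in $W$, on which $\cR$ exceeds a fixed positive number. Their partial sums would be bounded in $W$, contradicting $\cR\in W'$.

Let $\mathcal C$ be the set of forms described in the lemma. It is convex and separable. Suppose that its distance to $\cR$ exceeds some $\delta>0$. By the theorems of Hahn--Banach and Goldstine, there is a sequence $\Psi_k$ in the unit ball of $W$ such that
\[
\lim_k(\cR-\mathsf c)\Psi_k\geq\delta\qquad\text{for every }\mathsf c\in\mathcal C .
\]
Along a subsequence, $\Psi_k$ converges to a field $\Psi$ locally uniformly, and weakly in $W^{1,4}(\cF_0\cap B_R)$ for every $R$. This field may not be in $L^2$, but it satisfies \eqref{growth} and \eqref{cut}. We have $\mathsf c\Psi_k\to\mathsf c\Psi$, and taking the supremum over $\mathsf c$ gives
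\[
\lim_k\cR\Psi_k\geq X[\Psi]_q+e|\pi\Psi|+\delta .
\]

For fixed $\epsilon$, the fields $T_\epsilon\Psi_k$ converge to $T_\epsilon\Psi$ in $\cH$ and weakly in $W^{1,4}(\Omega)$. Their symmetric gradients converge weakly-* in $L^\infty(\cF_0\setminus\cA)$. As $U\in L^2\cap L^4(\cA)$, it follows that
\[
\cR T_\epsilon\Psi_k\to\cR T_\epsilon\Psi\leq X([\Psi]_q+C\epsilon)+e|\pi\Psi| .
\]
By \eqref{cut} and \eqref{tight}, $\cR(\Psi_k-T_\epsilon\Psi_k)$ tends to $0$ with $\epsilon$, uniformly in $k$. For small $\epsilon$ we reach a contradiction.

\begin{thebibliography}{99}
\bibitem{BFH} D. Breit, E. Feireisl, M. Hofmanov\'a, Dissipative solutions and semiflow selection for the complete Euler system, Comm. Math. Phys. 376 (2020).
\bibitem{BCK} E. Bru\`e, M. Colombo, A. Kumar, Flexibility of two-dimensional Euler flows with integrable vorticity, arXiv:2408.07934.
\bibitem{CL} A. Cheskidov, X. Luo, $L^2$-critical nonuniqueness for the 2D Navier--Stokes equations, Ann. PDE 9 (2023).
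\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 195 (2010).
\bibitem{Delort} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, J. Amer. Math. Soc. 4 (1991).
\bibitem{DM} R. DiPerna, A. Majda, Concentrations in regularizations for 2-D incompressible flow, Comm. Pure Appl. Math. 40 (1987).
\bibitem{EL} T. Eiter, R. Lasarzik, Existence of energy-variational solutions to a class of hyperbolic conservation laws, Calc. Var. Partial Differential Equations 63 (2024).
\bibitem{GLS} O. Glass, C. Lacave, F. Sueur, On the motion of a small body immersed in a two dimensional incompressible perfect fluid, arXiv:1104.5404.
\bibitem{GS1} O. Glass, F. Sueur, On the motion of a rigid body in a two-dimensional irregular ideal flow, SIAM J. Math. Anal. 44 (2012); arXiv:1107.0575.
\bibitem{GS2} O. Glass, F. Sueur, Low regularity solutions for the two-dimensional ``rigid body + incompressible Euler'' system, Differential Integral Equations 27 (2014); arXiv:1203.5988.
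\bibitem{Adm} \emph{Global existence of admissible weak solutions for the incompressible Euler equations}, preprint, arXiv:2612.15427.
\bibitem{ILNS} D. Iftimie, M. C. Lopes Filho, H. J. Nussenzveig Lopes, F. Sueur, Weak vorticity formulation for the incompressible 2D Euler equations in domains with boundary, arXiv:1305.0905.
\bibitem{IW} A. Inoue, M. Wakimoto, On existence of solutions of the Navier--Stokes equation in a time dependent domain, J. Fac. Sci. Univ. Tokyo 24 (1977).
\bibitem{Li} S. Li, Global weak solutions to the two-dimensional Euler equations with initial vorticity of arbitrary sign, arXiv:2611.39779.
\bibitem{LNX} M. C. Lopes Filho, H. J. Nussenzveig Lopes, Z. Xin, Vortex sheets with reflection symmetry in exterior domains, J. Differential Equations 229 (2006).
\bibitem{ORT} J. Ortega, L. Rosier, T. Takahashi, On the motion of a rigid body immersed in a bidimensional incompressible perfect fluid, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007).
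\bibitem{Sueur} F. Sueur, On the motion of a rigid body in a two-dimensional ideal flow with vortex sheet initial data, arXiv:1112.3152.
\bibitem{WX} Y. Wang, Z. Xin, Existence of weak solutions for a two-dimensional fluid-rigid body system, J. Math. Fluid Mech. 15 (2013).
\bibitem{Wiedemann} E. Wiedemann, Existence of weak solutions for the incompressible Euler equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).
\end{thebibliography}

\end{document}
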